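\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\har}{har}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\oi}{\circ_{\har}^{\smallint}}
\newcommand{\os}{\circ_{\har}^{\Sigma}}
\newcommand{\cis}{\comp^{\smallint\Sigma}}
\newcommand{\csi}{\comp^{\Sigma\smallint}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}

\theoremstyle{plain}
\newtheorem*{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[subsection]
\newtheorem{PropDef}[Proposition]{Proposition-Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Example}[Proposition]{Example}
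\numberwithin{equation}{subsection}
\begin{document}

\title[Pro-unipotent harmonic actions via a normal form]{Pro-unipotent harmonic actions via a normal form: a short proof of Jarossay's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jarossay's theorem relating $p$-adic cyclotomic multiple zeta values to cyclotomic multiple harmonic sums, a theorem which contains the conjecture of Akagi, Hirose and Yasuda. By polynomial division, we bring the recurrence satisfied by the harmonic sums to the shape of a KZ equation. All the formulas of the theorem follow from this one normal form. The proof needs no bound on overconvergent polylogarithms that is uniform in the weight, and no combinatorics of localized harmonic sums.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{$p$-adic cyclotomic multiple zeta values and multiple harmonic sums}

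Fix $N\geq1$, a prime $p\nmid N$ and $\alpha\geq1$. Put $q=p^{\alpha}$ and $K=\mathbb{Q}_p(\mu_N)$. The letters $\xi,\eta$ always denote $N$-th roots of unity. The $\alpha$-th iterate of the crystalline Frobenius sends the canonical de Rham path from $0$ to $1$ on $\mathbb{P}^1\setminus\{0,\mu_N,\infty\}$ to a group-like series $\Phi=\Phi_{p,\alpha}\in K\langle\langle e_0,(e_\xi)\rangle\rangle$, which we normalize as in \cite[\S1.1.3]{J2}. Its coefficients
\[
\zeta_{p,\alpha}(n_1,\dots,n_d;\xi_1,\dots,\xi_d)=(-1)^d\,\Phi[e_0^{n_d-1}e_{\xi_d}\cdots e_0^{n_1-1}e_{\xi_1}]
\]
are the $p$-adic cyclotomic multiple zeta values. The weighted multiple harmonic sums are the algebraic numbers
\begin{equation}\label{eq:har}
\har_m(n_1,\dots,n_d;\xi_1,\dots,\xi_{d+1})=m^{n_1+\dots+n_d}\sum_{0<m_1<\dots<m_d<m}\frac{\xi_1^{-m_1}\xi_2^{-(m_2-m_1)}\cdots\xi_{d+1}^{-(m-m_d)}}{m_1^{n_1}\cdots m_d^{n_d}}.
\end{equation}
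The main theorem of Jarossay's paper \cite{J2} expresses each of these two families in terms of the other.

\subsection{The question of a direct proof}

The proof in \cite{J2} has three substantial parts. The first takes a limit in the differential equation of the Frobenius. It depends on the separate paper \cite{J1}, which shows that overconvergent multiple polylogarithms of fixed depth tend to $0$ as the weight grows. The second is a calculus of harmonic sums with exponents of both signs, organized by trees. The third is an induction comparing the two outcomes.

Other formulas for these numbers have been found by \"Unver \cite{U1,U2}, by Furusho and Jarossay \cite{FJ}, and by Fan and Furusho \cite{FF}, but those papers do not reprove the theorem. Recent applications such as \cite{S} quote \cite{J2}, and we know of no other proof. We show here that a single computation can replace all three parts.

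\subsection{Summary of the paper}

In \S1 we fix notation and recall the equation of the Frobenius. In \S2 we view the action of integrals as a substitution followed by a projection, which gives its formal properties quickly. In \S3 we cut harmonic sums at the multiples of $q$ and obtain a triangular recurrence $D-\Omega$. The central step is in \S4, where two polynomial divisions in each depth give
\[
(D-\Omega)(1+F)=(1+E)(D-\omega_\gamma).
\]
Here $D-\omega_\gamma$ is the recurrence of a KZ equation with residues $\gamma$. In \S5 we see that $\gamma$ is the tuple defined by $\Phi$, because otherwise a logarithm would have bounded Taylor coefficients. In \S6 we deduce the formula of Akagi, Hirose and Yasuda.

Several ingredients are not new. The statement, the two actions and the cutting at multiples of $q$ are Jarossay's. Summation of $p$-adic analytic functions is used in \cite{J2} and \cite[\S2]{U2}. Determining the Frobenius by the absence of a logarithmic term goes back to Deligne \cite[\S19.6]{D} and \"Unver \cite{U1}. The encoding of words by commuting variables is that of \'Ecalle's moulds. Gauge reduction order by order is classical for Fuchsian systems, and our use of it imitates the invariance of scattering amplitudes under a change of fields. For the KZ equation seen as a difference equation, see also \cite{M}. Our contribution is the normal form and the deduction of the theorem from it.

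We quote the horizontality of the Frobenius (\S1.2), Ihara's group law, the linear independence of multiple polylogarithms, and the theorems of Strassmann and von Staudt--Clausen. We use no estimate from \cite{J1} and no result proved in \cite{J2}.

\subsection{Main result and an application}

The notation is defined in the text. In particular $g^\Phi$ is the tuple $(\Ad_{\Phi^{(\xi)}}(e_\xi))_\xi$, with the sign convention of \S1.1, and $\cG_0$ is the group $\Ad_{\tilde\Pi_{1,0}(K)_{o(1)}}(e_1)$ of \cite{J2}.

\begin{Theorem}[Jarossay]
\textup{(i) (integrals)} The map $\oi$ is a continuous group action of $\cG_0$, the orbit of $\har^{(q)}_{\NN}$ is a torsor, $g^\Phi$ lies in $\cG_0$, and
\begin{equation}\label{T1}
\har_{q\NN}=g^\Phi\oi\har^{(q)}_{\NN}.
\end{equation}
\textup{(ii) (series)} The map $\os$ is continuous, and
\begin{equation}\label{T2}
\har_{q\NN}=\har_q\os\har^{(q)}_{\NN}.
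\end{equation}
\textup{(iii) (comparison)} For every summable $b$ and every $h$,
\begin{gather}
(\cis b)\oi h=b\os h,\label{T3}\\
\csi(\cis b)=b.\label{T4}
\end{gather}
Moreover,
\begin{equation}\label{T5}
g^\Phi=\cis(\har_q),\qquad \har_q=\csi(g^\Phi).
\end{equation}
\end{Theorem}

Three points in the formulation of \cite{J2} need to be made precise.
\begin{enumerate}
\item[(a)] There, \eqref{T3} is printed with $\cis$ in front of $h$. Its source and target show that it applies to $b$.
\item[(b)] Both actions are continuous when the acting element has the $\mathcal{N}_D$-topology and sequences have the coefficientwise topology. On sequences of bounded series, where $\mathcal N_D$ is defined, $\oi$ is also $\mathcal N_D$-continuous. So is $\os$, provided $b$ varies among series of a radius $r>1$, with the corresponding topology.
\item[(c)] If $b$ has a radius $r>1$, as $\har_q$ does, then $\cis b$ is summable. For other summable $b$, the left sides of \eqref{T3} and \eqref{T4} are summed as series in the coefficients of $b$, that is, as limits over the truncations of $b$.
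\end{enumerate}
The provisos in (b) and (c) do not appear in \cite{J2}. Example \ref{ex:counter} shows that they cannot simply be dropped.

The depth one case goes back to Boyd \cite{B}, Coleman \cite{C} and Washington \cite{W}. For $N=\alpha=1$, the second equality of \eqref{T5} was conjectured by Akagi, Hirose and Yasuda, and proved by Hirose in depth two (see \cite[\S0.4]{J2}). Its explicit form is Corollary \ref{cor:AHY}.

\section{Setting for the action of integrals}

\subsection{Non-commutative series}

Put $x=e_0$ and $y_\xi=-e_\xi$. This sign absorbs the factors $(-1)^d$ of \cite{J2}. Let $A=K\langle\langle x,(y_\xi)\rangle\rangle$, and write $f[w]$ for the coefficient in $f$ of a word $w$ in these letters. The length of $w$ is $\ell(w)$, and its \emph{depth} is its number of letters $y_\xi$. Let $A^+$ be the ideal of series with no part of depth $0$. The \emph{components} of $f$ in depth $d$ are the $N^d$ commutative series
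\[
\sum_{i_0,\dots,i_d\geq0} f[x^{i_d}y_{\xi_d}\cdots x^{i_1}y_{\xi_1}x^{i_0}]\;t_d^{i_d}\cdots t_0^{i_0}.
\]

We call $f$ \emph{finite} if its components are polynomials, and \emph{bounded} if each of them has bounded coefficients. For $r\geq1$, let $A_r$ be the algebra of series \emph{of radius $r$}, those whose components converge on the closed polydisc of radius $r$. It is topologized by the Gauss norms $\|\cdot\|_r$ of the components. The elements of $A_1$ are the \emph{summable} series. The norms $\|\cdot\|_1$ define the $\mathcal N_D$-topology on summable and on bounded series.

Let $\partial$ be the derivation with $\partial x=1$ and $\partial y_\xi=0$. Thus $(\partial f)[w]$ is the value of $f$ on the shuffle product of $w$ and $x$. We call $f$ \emph{invariant} if $\partial f=0$, that is, if its components are series in the differences $t_i-t_0$. Invariant series form a closed subalgebra stable under $\ad x$. We write $f\equiv f'$ if $f-f'$ lies in the left ideal $Ax$, that is, if the components agree at $t_0=0$. Hence
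\begin{equation}\label{eq:inv}
f \text{ invariant and } f\equiv0\quad\Longrightarrow\quad f=0.
\end{equation}

A word is \emph{harmonic} if it has the form $y_{\xi_{d+1}}x^{n_d-1}y_{\xi_d}\cdots x^{n_1-1}y_{\xi_1}$ with $d\geq0$. Let $\cH\subset A$ be the space of series supported on harmonic words. The numbers \eqref{eq:har} are the coefficients of a series $\har_m\in\cH$, whose part of depth one is
\[
Y_m=\sum_\xi\xi^{-m}y_\xi .
\]
Replacing each $\xi_i$ by $\xi_i^q$ on the right of \eqref{eq:har} defines $\har^{(q)}_m$. Let $\tau_m$ multiply each word $w$ by $m^{\ell(w)-1}$, and let $H_m=\tau_m^{-1}\har_m^{(q)}$ be the unweighted series. Sequences are indexed by $\NN=\{1,2,\dots\}$; we omit the index $0$, on which the actions are trivial. We put $\har_{q\NN}=(\har_{qm})_m$ and $\har^{(q)}_{\NN}=(\har^{(q)}_m)_m$.

\subsection{The equation of the Frobenius}

For a group-like series $f$, let $f^{(\xi)}$ be its image under $y_\eta\mapsto y_{\xi\eta}$, and put
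\[
g^f=\big((f^{(\xi)})^{-1}y_\xi f^{(\xi)}\big)_\xi .
\]
For any tuple $g=(g_\xi)$ in $A^+$ and $m>a\geq0$, put $\omega_g(m,a)=\sum_\xi\xi^{-q(m-a)}g_\xi$. Define $P=\sum P_nz^n$ and $P^g=\sum P^g_mz^m$ in $A[[z]]$ by $P_0=P^g_0=1$ and
\begin{equation}\label{eq:KZ}
\Big(\frac nq-\ad x\Big)P_n=\sum_{0\leq a<n}Y_{n-a}P_a,\qquad
(m-\ad x)P^g_m=\sum_{0\leq a<m}\omega_g(m,a)P^g_a .
\end{equation}
We have $\frac{z}{z-\xi}e_\xi=\sum_{k\geq1}\xi^{-k}z^ky_\xi$. So $P(z)z^{qx}$ is the normalized solution of the KZ equation with residues $qe_0$ at $0$ and $qe_\xi$ at $\xi$. Likewise $P^g(z)z^x$ is the one with residues $e_0$ at $0$ and $-g_\xi$ at $\xi^q$.

The Frobenius is horizontal by definition. In coordinates this reads
\begin{equation}\label{eq:Frob}
P(z)=G(z)\,P^{g^\Phi}(z^q),
\end{equation}
where each $G[w]$ is a rigid analytic function on the affinoid $\mathbb{P}^1\setminus\bigcup_\xi\{|z-\xi|<1\}$. See \cite[\S19.6]{D} and \cite[Theorem 2.14]{F} for $N=\alpha=1$, and \cite[\S2]{J1} in general; this is also the starting point of \cite{J2}. The affinoid contains the open unit disc, so \emph{each $G[w]\in K[[z]]$ has bounded coefficients}. We need nothing else about $G$, and the bound may depend on $w$ in any way.

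\section{The pro-unipotent harmonic action of integrals}

\subsection{Definition}

Let $\cG$ be the set of tuples $g=(g_\xi)$ of summable invariant series such that $g_\xi-y_\xi$ has only terms of depth $\geq2$. Let $\sigma_g$ be the substitution $x\mapsto x$, $y_\xi\mapsto g_\xi$, and put $g\cdot g'=(\sigma_gg'_\xi)_\xi$. Then $\sigma_{g\cdot g'}=\sigma_g\sigma_{g'}$.

Let $J$ be the set of $f\in A^+$ such that $f[x^lw]\to0$ as $l\to\infty$, for each word $w$. It is a right ideal, it is stable under left multiplication by $x$, and it contains $\cH$ and $A_1\cap A^+$. In particular $\sigma_g\cH\subset\sum_\xi g_\xi A\subset J$. Define $\pi_m:J\to\cH$ by
\[
(\pi_mf)[w]=\sum_{l\geq0}m^lf[x^lw]\qquad(w\text{ harmonic}).
\]
This map is the identity on $\cH$, and it kills $(m-x)J$ and $J\cap Ax$. For $H\in\cH$ we have
\begin{equation}\label{eq:c}
(\pi_m\sigma_gH)[w]=\sum_vc^g_{w,v}(m)H[v],\qquad c^g_{w,v}(s)=\sum_{l\geq0}s^l\,(\sigma_gv)[x^lw],
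\end{equation}
where $v$ runs over the finitely many harmonic words with $\ell(v)\leq\ell(w)$.

\begin{Definition}\label{def:int}
For $g\in\cG$ and $h\in\cH^{\NN}$, put
\[
(g\oi h)_m=\pi_1\sigma_{\tau_mg}h_m=\tau_m\pi_m\sigma_g\tau_m^{-1}h_m .
\]
\end{Definition}

The two expressions agree because $\tau_m\sigma_g=\sigma_{\tau_mg}\tau_m$ and $\pi_1\tau_m=\tau_m\pi_m$. The first is the definition of \cite[\S2.2.1]{J2}. There $h_m$ is stored as $\frac1{1-x}h_m$, and the limit taken is $\lim_l(\frac1{1-x}f)[x^lw]=(\pi_1f)[w]$.

\subsection{Algebraic and topological properties}

\begin{Proposition}\label{prop:action}
The set $\cG$ is a topological group, and $\oi$ is a group action. It is continuous for the coefficientwise topology on $\cH^{\NN}$, and for the $\mathcal N_D$-topology on sequences of bounded series. The stabilizer of $\har^{(q)}_{\NN}$ is trivial.
\end{Proposition}

\begin{proof}
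Each component of $\sigma_gf$ is a finite sum of products of one component of $f$ and some components of $g$. So $\sigma_gf$ is summable, or bounded, when $f$ is, and it is jointly continuous in $(g,f)$. Moreover $\sigma_g$ commutes with $\partial$, and $1-\sigma_g$ raises the depth. Hence $\sigma_g^{-1}=\sum_j(1-\sigma_g)^j$ is a finite sum in each depth, and $\cG$ is a topological group with $g^{-1}=(\sigma_g^{-1}y_\xi)_\xi$. Since $\tau_m$ and $\pi_m$ do not increase $\|\cdot\|_1$, the two continuity statements follow from \eqref{eq:c} and from the first expression in Definition \ref{def:int}.

We have $\pi_m\sigma_g\pi_m=\pi_m\sigma_g$ on $A_1\cap A^+$. Indeed both sides are continuous, and for $w$ harmonic both send $x^lwx^j$ to $m^l\pi_m\sigma_gw$ if $j=0$, and to $0$ otherwise. Apply this to $\sigma_{g'}v$ with $v$ a harmonic word. We get $(\pi_m\sigma_g)(\pi_m\sigma_{g'})=\pi_m\sigma_{g\cdot g'}$ on such words, hence on $\cH$ by \eqref{eq:c}. So $\oi$ is an action.

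Suppose that $g\neq(y_\xi)$ fixes $\har_{\NN}^{(q)}$, and let $(\delta_\xi)\neq0$ be the part of least depth of $(g_\xi-y_\xi)$. In that depth, the equality $\pi_m\sigma_gH_m=H_m$ reads
\[
\sum_\xi\xi^{-qm}\sum_lm^l\,\delta_\xi[x^lw]=0\qquad(m\geq1,\ w\text{ harmonic}).
\]
Apply Strassmann's theorem on each class of $m$ modulo $N$, and then invert a Vandermonde matrix. This shows that every $\delta_\xi[x^lw]$ vanishes. So $\delta_\xi\equiv0$, and $\delta_\xi=0$ by \eqref{eq:inv}, a contradiction.
\end{proof}

Let $\mathcal I$ be the set of tuples $g^f$ with $f$ group-like and $f[x]=f[y_1]=0$. It is a group for the product above: we have $g^f\cdot g^{f'}=g^{f''}$, where $f''=f\,\sigma_{g^f}(f')$ is Ihara's group law \cite[\S5]{DG}. The group $\cG_0$ of the theorem consists of those $g^f\in\mathcal I$ for which $f$ is summable.

\begin{Lemma}\label{lem:G0}
We have $\cG_0=\cG\cap\mathcal I$. In particular, $\cG_0$ is a subgroup of $\cG$.
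\end{Lemma}

\begin{proof}
For $f$ as above, $\partial f=f[x]f=0$. So $f$ is invariant and its part of depth $0$ is $1$. If $f$ is summable, so is $f^{-1}=\sum_j(1-f)^j$, and $g^f\in\cG$.

Conversely, let $g^f\in\cG$. Let $u$ be the part of $f$ of depth $d$, and assume that the parts of lower depth are summable. The equation $y_1f=fg^f_1$ in depth $d+1$ shows that $c=y_1u-uy_1$ is summable. Every word of depth $d$ other than $y_1^d$ is $wy_1^j$, with $w$ nonempty and not ending in $y_1$. By telescoping, $u[wy_1^j]=\sum_{i=0}^jc[y_1^{i+1}wy_1^{j-i}]$. So $u$ is summable.
\end{proof}

\section{Setting for the action of series}

\subsection{Harmonic sums as sums over chains}

Matrices and columns have entries in $A$ and are indexed by the integers $\geq0$. Let $D$ be the diagonal matrix with $D(m,m)=m-x$. For a strictly lower triangular matrix $V$ and $m\geq1$, put
\[
T_m(V)=\sum_{j\geq0}\ \sum_{0<a_1<\dots<a_j<m}V(m,a_j)\frac1{a_j-x}V(a_j,a_{j-1})\cdots\frac1{a_1-x}V(a_1,0),
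\]
the term $j=0$ being $V(m,0)$. Let $\Psi(V)$ be the column with $\Psi_0=1$ and $\Psi_m=(m-x)^{-1}T_m(V)$. Since $Ax$ is a left ideal, induction on $m$ shows that
\begin{equation}\label{eq:unique}
\Psi(V)\text{ is, modulo $Ax$, the only column with }\Psi_0=1\text{ and }(D-V)\Psi\equiv0 .
\end{equation}

We glue harmonic words along their end letters: $uy_\xi*y_\eta v$ is $uy_\xi v$ if $\xi=\eta$, and $0$ otherwise. This product on $\cH$ is associative, has unit $Y_0$, and satisfies $Y_i*Y_j=Y_{i+j}$. Let $\cB$ be the set of summable $b\in\cH$ whose part of depth one is $Y_q$. It is the space on which the action of series is defined in \cite{J2}, where that fixed part is left implicit. For $b\in\cB$, let $b(x-a)$ be the result of the substitution $x\mapsto x-a$, and put
\[
\Omega_b(m,a)=b(x-m+1)*\cdots*b(x-a-1)*b(x-a)\qquad(m>a\geq0).
\]
Note that $T_m(\Omega_b)\in\cH$.

\begin{Lemma}\label{lem:chains}
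\textup{(i)} For $g\in\cG$ we have $T_m(\omega_g)=\sigma_gH_m$ and $\Psi_m(\omega_g)\equiv P^g_m$.

\textup{(ii)} The series $b=\har_q$ lies in $\cB\cap A_r$ for $1\leq r<p$. It satisfies $T_m(\Omega_b)=\tau_m^{-1}\har_{qm}$ and $\Psi_m(\Omega_b)\equiv P_{qm}$.
\end{Lemma}

\begin{proof}
(i) The equality follows by expanding $\frac1{a-x}=\sum_{n\geq1}x^{n-1}/a^n$. The congruence follows from \eqref{eq:KZ} and \eqref{eq:unique}, because $(\ad x)f\equiv xf$.

(ii) Give a chain of integers $i<m_1<\dots<m_d<n$ the value
\[
Y_{n-m_d}\frac1{m_d/q-x}Y_{m_d-m_{d-1}}\cdots\frac1{m_1/q-x}Y_{m_1-i},
\]
and let $W_n$ be the sum over all chains from $0$ to $n$. As in (i), $W_{qm}=\tau_m^{-1}\har_{qm}$ and $P_n\equiv(n/q-x)^{-1}W_n$. In $b=W_q$ we have $|m_i/q|_p\geq p$, which gives the radius. It also shows that $b(x-a)$ is the sum over the chains from $qa$ to $q(a+1)$. Hence $\Omega_b(m,a)$ is the sum over the chains from $qa$ to $qm$ with no intermediate point divisible by $q$. Cutting an arbitrary chain at its multiples of $q$ gives $W_{qm}=T_m(\Omega_b)$.
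\end{proof}

\subsection{Operations on polynomials}

For a polynomial $f$ in several variables and $r>0$, let $\|f\|_r$ be the supremum of $|f|_p$ over the $\mathbb{C}_p$-points whose coordinates are at distance $\leq r$ from $\mathbb{Z}_p$. For $r\geq1$ this is the Gauss norm. For every $r$, the Taylor coefficients of order $j$ at an integer point are bounded by $r^{-j}\|f\|_r$.

Call a multilinear operation $M$ on polynomials \emph{tame} if, whenever $0<r<r'$, there is a constant $\kappa$ with $\|M(f_1,\dots,f_j)\|_r\leq\kappa\prod_i\|f_i\|_{r'}$. Composites of tame operations are tame.

\begin{Lemma}\label{lem:tame}
Products, affine substitutions with integer coefficients, and the division $f\mapsto(f-f|_{s=0})/s$ by a variable $s$ are tame. For each $\lambda\in\mu_N$ there is a tame linear map $f\mapsto S$ with $\lambda S(s+1)-S(s)=f(s)$.
\end{Lemma}

\begin{proof}
Products and substitutions are clear. For the rest we may specialize all variables but $s$. The division has norm at most $1/r$, by the maximum principle on $|s|\leq r$.

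For $\lambda\neq1$, let $\Delta f=f(s+1)-f(s)$ and take the finite sum $S=\sum_j(-\lambda)^j(\lambda-1)^{-j-1}\Delta^jf$. Since $|\lambda-1|_p=1$, we have $\|S\|_r\leq\|f\|_r$.

For $\lambda=1$, take the solution with $S(0)=0$. It sends $s^l$ to $(B_{l+1}(s)-B_{l+1}(0))/(l+1)$, where $B_{l+1}(s)$ is the Bernoulli polynomial. By von Staudt--Clausen, the coefficients of this image have absolute value at most $p(l+1)$. This gives the estimate for $1\leq r<r'$. For $r<1$, choose $e$ with $rp^e\geq1$. For $0\leq a<p^e$, the polynomial $S(a+p^es)-S(a)$ is the image of $f_a(s)=\sum_{0\leq j<p^e}f(a+j+p^es)$. We have $\|f_a\|_{r'p^e}\leq\|f\|_{r'}$ and $|S(a)|_p\leq\|f\|_{r'}$. The previous case thus bounds $S$ on the discs of radius $r$ about these $a$, and they cover the required domain.
\end{proof}

\section{The pro-unipotent harmonic action of series}

\subsection{The normal form}

\begin{Definition}
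A \emph{kernel} is a tuple $V=(V_\xi)$ of series in $x,(y_\eta)$ with coefficients in $K[s]$, without part of depth $0$, whose components are polynomials in $s$ and the $t_i$. We also write $V$ for the strictly lower triangular matrix
\[
V(a+k,a)=\sum_\xi\xi^{-qk}\,V_\xi\big|_{s=k,\ x\mapsto x-a}\qquad(k\geq1,\ a\geq0).
\]
\end{Definition}

If the $V_\xi$ are invariant, then $V(a+k,a)$ does not depend on $a$. For finite $\gamma\in\cG$, the matrix $\omega_\gamma$ has kernel $(\gamma_\xi)$. The matrices $DV$ and $VD$ have kernels $((s-x)V_\xi)$ and $(-V_\xi x)$.

\begin{Lemma}\label{lem:kernels}
The matrix product of two kernels is given by a kernel, and so is $\Omega_b$ for finite $b\in\cB$. Each of their components is obtained from those of the data by finitely many tame operations and additions.
\end{Lemma}

\begin{proof}
For a polynomial $f(j,k)$, apply Lemma \ref{lem:tame} in the variable $j$, with $\lambda=(\xi/\eta)^q$. We get
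\begin{equation}\label{eq:sum}
\sum_{i\leq j<k}\xi^{-q(k-j)}\eta^{-qj}f(j,k)=\eta^{-qk}S(k,k)-\xi^{-qk}\lambda^iS(i,k).
\end{equation}
For both matrices, the entry $(a+k,a)$ is the translate of the entry $(k,0)$, so we may take $a=0$. The product $\sum_{0<j<k}V(k,j)V'(j,0)$ is then covered by \eqref{eq:sum} with $i=1$.

For $\Omega_b$, write $b=Y_q+b'$, and put $\Pi_k=\Omega_b(k,0)$ and $\Pi_0=Y_0$. Singling out the leftmost factor $b'$ gives
\[
\Pi_k=Y_{qk}+\sum_{0\leq j<k}Y_{q(k-j-1)}*b'(x-j)*\Pi_j\qquad(k\geq0).
\]
Gluing with $b'$ raises the depth. So we conclude by induction on the depth, using \eqref{eq:sum} with $i=0$.
\end{proof}

\begin{Proposition}[normal form]\label{prop:normal}
For finite $b\in\cB$ there are a finite $\gamma=\gamma(b)\in\cG$, an invariant kernel $F$ and a kernel $E$ such that
\begin{equation}\label{eq:normal}
(D-\Omega_b)(1+F)=(1+E)(D-\omega_\gamma).
\end{equation}
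Each component of $\gamma$, $E$ and $F$ is a fixed finite sum of tame multilinear expressions in the components of $b$.
\end{Proposition}

\begin{proof}
Equation \eqref{eq:normal} says that $\omega_\gamma+DF-ED=C$, where $C=\Omega_b+\Omega_bF-E\omega_\gamma$. The part of $C$ of depth $d$ involves only the parts of $\gamma,E,F$ of depth $<d$. By induction and Lemma \ref{lem:kernels} it is a known kernel. For each $\xi$ and each component of depth $d$, it remains to solve
\[
\gamma+(s-t_d)F+t_0E=C(s;t_d,\dots,t_0)
\]
in polynomials. Put $u_i=t_i-t_0$ and $\overline C(s)=C(s;u_d,\dots,u_1,0)$, and take
\[
\gamma=\overline C(u_d),\qquad F=\frac{\overline C(s)-\overline C(u_d)}{s-u_d},\qquad E=\frac{C-\gamma-(s-t_d)F}{t_0}.
\]
The last numerator vanishes at $t_0=0$, so $E$ is a polynomial. Both $\gamma$ and $F$ are invariant, and $\gamma$ does not involve $s$. In depth one $C_\xi=y_\xi$, so there $\gamma_\xi=y_\xi$ and $E=F=0$. All the operations used are tame by Lemma \ref{lem:tame}.
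\end{proof}

Now let $b\in\cB$ be arbitrary, and let $b_n$ be its truncation to the words of length $\leq n$. A tame map extends continuously to the completions. So if $b\in A_{r'}$, the components of $\gamma,E,F$ attached to $b_n$ converge for $\|\cdot\|_r$ whenever $r<r'$, and their limits depend continuously on $b$. We use this in two cases.
\begin{enumerate}
\item[(L1)] Take $r'=1$. The $\gamma(b_n)$ converge coefficientwise to an invariant tuple $\gamma(b)$. Each $c^{\gamma(b_n)}_{w,v}(m)$ also converges, to a continuous function of $b\in\cB$. Indeed $c^{\gamma}_{w,v}(m)$ is a fixed polynomial in Taylor coefficients of the components of $\gamma$ at the points $(0,\dots,0)$ and $(m,0,\dots,0)$.
\item[(L2)] Take $r'>1=r$. Then $b\mapsto\gamma(b)$ is a continuous map $\cB\cap A_{r'}\to\cG$, and \eqref{eq:normal} holds in the limit, entry by entry in $A_1$. The entries $F_k=F(a+k,a)$ are invariant and lie in $A_1\cap A^+$. For each word $w$, the numbers $F_k[w]$ are bounded independently of $k$, since $|k|_p\leq1$.
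\end{enumerate}

\begin{Corollary}\label{cor:main}
Let $b\in\cB\cap A_r$ with $r>1$, and put $\gamma=\gamma(b)$. Then
\begin{gather}
\Psi(\Omega_b)\equiv(1+F)\Psi(\omega_\gamma),\label{eq:gauge}\\
T_m(\Omega_b)=\pi_m\sigma_\gamma H_m\qquad(m\geq1).\label{eq:main}
\end{gather}
\end{Corollary}

\begin{proof}
Apply \eqref{eq:normal} to the column $\Psi(\omega_\gamma)$ and use \eqref{eq:unique}. This gives \eqref{eq:gauge}. Multiplying its $m$-th entry on the left by $m-x$, and using Lemma \ref{lem:chains}(i), we get
\[
T_m(\Omega_b)\equiv\sigma_\gamma H_m+(m-x)\sum_{0\leq a<m}F_{m-a}\Psi_a(\omega_\gamma).
\]
The last term lies in $(m-x)J$, and the left side lies in $\cH$. Applying $\pi_m$ gives \eqref{eq:main}.
\end{proof}

\subsection{The action of series}

\begin{PropDef}\label{def:series}
Let $b\in\cB$ be finite. For each harmonic word $w$ there is a unique finitely supported family of polynomials $c_{w,v}\in K[s]$, indexed by the harmonic words $v$, such that
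\begin{equation}\label{eq:deloc}
T_m(\Omega_b)[w]=\sum_vc_{w,v}(m)H_m[v]\qquad(m\geq1).
\end{equation}
It is $c_{w,v}=c^{\gamma(b)}_{w,v}$. For $h\in\cH^{\NN}$ we put
\[
(b\os h)_m[w]=\sum_vm^{\ell(w)-\ell(v)}c_{w,v}(m)\,h_m[v].
\]
For arbitrary $b\in\cB$ we put $b\os h=\lim_n b_n\os h$, coefficientwise.
\end{PropDef}

\begin{proof}
Existence follows from \eqref{eq:main} and \eqref{eq:c}, and the limit exists by (L1). For uniqueness, suppose that $\sum_vc_v(m)H_m[v]=0$ for all $m$. Multiply by $m^{-L}z^m$, with $L$ larger than the degrees of the $c_v$, and sum over $m$. The coefficients of the $c_v$ then give a linear relation among the series $\sum_mH_m[v]m^{-j}z^m$ with $j\geq1$. These are one-variable multiple polylogarithms with distinct indices. Such series are linearly independent over the constants (see for instance \cite{DDMS}), so all $c_v$ vanish.
\end{proof}

This is the operation of \cite[\S4]{J2}. Expanding $T_m(\Omega_b)$ gives nested sums with positive powers, from $b(x-a)$, and negative powers, from $(a-x)^{-1}$. That expansion is the localized action of \cite[\S4.1]{J2}. The delocalization of \cite[\S4.2]{J2} is an algorithm which rewrites it in the form \eqref{eq:deloc}, after which $\har_m^{(q)}$ is replaced by $h_m$. By uniqueness, the result does not depend on the algorithm.

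For $N>1$, we have absorbed the exponential factors produced by the algorithm, using the rules $\eta^{-qm}=h_m[y_\eta]$ and $\eta^{-qm}h_m[v]=h_m[v^{(\eta)}]$. These hold for $h=\har^{(q)}_{\NN}$. They persist on its $\cG_0$-orbit, because $\sigma_g$ commutes with $f\mapsto f^{(\eta)}$ for $g\in\cG_0$. So this convention changes nothing on the orbit, which is where \cite{J2} states \eqref{T3}.

\begin{proof}[Proof of part \textup{(ii)} of the theorem]
Coefficientwise continuity follows from (L1). By \eqref{eq:c} and Definition \ref{def:int},
\begin{equation}\label{eq:same}
b\os h=\gamma(b)\oi h
\end{equation}
for finite $b$. By (L2) and Proposition \ref{prop:action}, this remains true for $b\in\cB\cap A_r$ with $r>1$, and it gives the $\mathcal N_D$-continuity stated in \S0.4. For $b=\har_q$ and $h=\har^{(q)}_{\NN}$, the $m$-th term of \eqref{eq:same} is $\tau_mT_m(\Omega_b)$ by \eqref{eq:main}. This is $\har_{qm}$ by Lemma \ref{lem:chains}(ii), which proves \eqref{T2}.
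\end{proof}

\section{Comparison between integrals and series}

\subsection{The maps of comparison}

In our notation, the definitions of \cite[\S5.1]{J2} read as follows.

\begin{Definition}
For $g\in\cG$, put $\csi g=\pi_1\big(\sum_\xi\xi^{-q}g_\xi\big)$.

For finite $b\in\cB$ and $w$ harmonic, let $(\cis b)_\xi[x^lw]$ be the coefficient of $s^l$ in $c_{w,y_\xi}(s)$. The other coefficients of $(\cis b)_\xi\in A^+$ are fixed by the shuffle relations with $e_0$, that is, by invariance. For arbitrary $b\in\cB$, take the limit over the truncations.
\end{Definition}

\begin{proof}[Proof of \eqref{T3} and \eqref{T4}]
By \eqref{eq:c}, $c_{w,y_\xi}(s)=\sum_ls^l\gamma(b)_\xi[x^lw]$. With \eqref{eq:inv} this gives
\[
\cis b=\gamma(b),
\]
so \eqref{T3} is \eqref{eq:same}. Since $T_1(\Omega_b)=b$ and $H_1=Y_q$, equation \eqref{T4} is the case $m=1$ of \eqref{eq:main}. This proves both identities when $b$ has a radius $r>1$. For any other $b\in\cB$, apply them to $b_n$ and let $n\to\infty$.
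\end{proof}

\subsection{The normal form is the Frobenius}

\begin{Proposition}\label{prop:frob}
We have $\gamma(\har_q)=g^\Phi$.
\end{Proposition}

\begin{proof}
Write $\gamma=\gamma(\har_q)$ and $g=g^\Phi$. Put $Q(z)=\sum_{m\geq0}P_{qm}z^m$ and $F(z)=\sum_{k\geq1}F_kz^k$. By \eqref{eq:gauge} and Lemma \ref{lem:chains}, $Q\equiv(1+F)P^\gamma$. Both sides have invariant coefficients, by \eqref{eq:KZ} and (L2), so they are equal. On the other hand, keeping the powers of $z^q$ in \eqref{eq:Frob} gives $Q=G'P^g$, where $G'=\sum_mG_{qm}z^m$. Therefore
\[
R:=P^\gamma(P^g)^{-1}=(1+F)^{-1}G' .
\]
Each $R[w]$ is a polynomial in finitely many of the series $F[u]$ and $G'[u]$. So it has bounded coefficients.

Suppose that $\gamma\neq g$. Let $w$ be a shortest word for which the numbers $\epsilon_\xi=(\gamma_\xi-g_\xi)[w]$ are not all zero. By \eqref{eq:KZ}, the series $P^\gamma$ and $P^g$ agree on all shorter words, and
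\[
R[w]=(P^\gamma-P^g)[w]=\sum_{m\geq1}\frac{z^m}{m}\sum_\xi\epsilon_\xi\,\xi^{-qm}.
\]
The inner sum is a nonzero constant on some class of $m$ modulo $N$. As $p\nmid N$, this class contains multiples of every power of $p$. So the coefficients of $R[w]$ are unbounded, a contradiction.
\end{proof}

\begin{proof}[End of the proof of the theorem]
Proposition \ref{prop:frob} is the first equality of \eqref{T5}, and the second follows by \eqref{T4}. Equation \eqref{T1} follows from \eqref{T2}, \eqref{T3} and \eqref{T5}.

The proposition also shows that $g^\Phi\in\cG$. The part of $g^\Phi_1$ of depth one is $e^{-\Phi[x]x}y_1e^{\Phi[x]x}$, so $\Phi[x]=0$. Multiplying $\Phi$ on the left by $e^{-\Phi[y_1]y_1}$ does not change $g^\Phi$, so $g^\Phi\in\mathcal I$. By Lemma \ref{lem:G0} and its proof, $g^\Phi\in\cG_0$ and $\Phi$ is summable. The remaining assertions of (i) are Proposition \ref{prop:action}, restricted to the subgroup $\cG_0$.
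\end{proof}

\begin{Example}\label{ex:counter}
We justify the provisos of \S0.4. Let $N=1$, $y=y_1$ and $b=y+n\,yx^{n-1}y$. By Proposition \ref{prop:normal}, the component of $\gamma(b)$ of depth two satisfies $\gamma(k,t_1,0)=n\sum_{0\leq j<k}(t_1-j)^{n-1}$. Hence
\[
\gamma(b)[x^ly^2]=\pm\frac nl\binom{n-1}{l-1}B_{n-l}\qquad(1\leq l\leq n),
\]
which is $\pm1$ for $l=n$. Let $n=p^{2i}$ with $i\to\infty$, so that $b\to y$ in the $\mathcal N_D$-topology. For the constant sequence $h_m=y^2$ we have $y\os h=h$, whereas $(b\os h)_1[yx^ny^2]=\pm1$. So $\os$ is not continuous if the $\mathcal N_D$-topology is used everywhere.

Next take the summable series $b=y+\sum_{i\geq1}p^{2i}yx^{p^{2i}-1}y$. The part of $\gamma(b)$ of depth two is linear in $b-y$, and $|B_j|_p\leq p$. So $|\gamma(b)[x^{p^{2i}}y^2]|_p=1$ for all $i\geq1$, and $\cis b$ is not summable.
\end{Example}

\section{Application: the formula of Akagi, Hirose and Yasuda}

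Let $\zeta^{(\xi)}$ be defined like $\zeta_{p,\alpha}$, with $\Phi^{(\xi)}$ in place of $\Phi$, and with value $1$ on the empty index. For $N=\alpha=1$, the following is the formula conjectured by Akagi, Hirose and Yasuda.

\begin{Corollary}\label{cor:AHY}
We have
\begin{multline*}
\har_q(n_1,\dots,n_d;\xi_1,\dots,\xi_{d+1})=\sum_{j=0}^d\xi_{j+1}^{-q}\,\zeta^{(\xi_{j+1})}(n_1,\dots,n_j;\xi_1,\dots,\xi_j)\\
\times\sum_{l_{j+1},\dots,l_d\geq0}\ \prod_{i=j+1}^d(-1)^{n_i}\binom{n_i+l_i-1}{l_i}\;\zeta^{(\xi_{j+1})}(n_d+l_d,\dots,n_{j+1}+l_{j+1};\xi_{d+1},\dots,\xi_{j+2}).
\end{multline*}
\end{Corollary}

\begin{proof}
Let $w$ be the harmonic word of the given index. By \eqref{T5},
\[
\har_q[w]=\sum_\xi\xi^{-q}\sum_{l\geq0}\big((\Phi^{(\xi)})^{-1}y_\xi\Phi^{(\xi)}\big)[x^lw].
\]
Let the middle factor $y_\xi$ supply the letter $y_{\xi_{j+1}}$ of $w$. The right factor then gives the first zeta value. For the left factor, recall that a group-like series satisfies $f^{-1}[u]=(-1)^{\ell(u)}f[\overleftarrow u]$, where $\overleftarrow u$ is $u$ reversed. The reversed word ends in $x^l$. By invariance, its coefficient is found by expanding the powers of $t_i-t_0$, which yields the binomial coefficients and a second factor $(-1)^l$. The resulting series converges because $\Phi$ is summable.
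\end{proof}

\begin{thebibliography}{DDMS}

\bibitem[B]{B} D. W. Boyd, \emph{A $p$-adic study of the partial sums of the harmonic series}, Experiment. Math. 3 (1994), 287--302.

\bibitem[C]{C} R. Coleman, \emph{Dilogarithms, regulators and $p$-adic $L$-functions}, Invent. Math. 69 (1982), 171--208.

\bibitem[D]{D} P. Deligne, \emph{Le groupe fondamental de la droite projective moins trois points}, in Galois groups over $\mathbb{Q}$, MSRI Publ. 16, Springer, 1989, 79--297.

\bibitem[DG]{DG} P. Deligne, A. B. Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 1--56.

\bibitem[DDMS]{DDMS} M. Deneufch\^atel, G. H. E. Duchamp, V. Hoang Ngoc Minh, A. I. Solomon, \emph{Independence of hyperlogarithms over function fields via algebraic combinatorics}, in Algebraic Informatics, Lecture Notes in Comput. Sci. 6742, Springer, 2011; arXiv:1101.4497.

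\bibitem[FF]{FF} K.-Y. Fan, H. Furusho, \emph{Finite multiple harmonic sums and lower-truncated $p$-adic multiple zeta-star values}, arXiv:2611.16923.

\bibitem[F]{F} H. Furusho, \emph{$p$-adic multiple zeta values II. Tannakian interpretations}, Amer. J. Math. 129 (2007), 1105--1144.

\bibitem[FJ]{FJ} H. Furusho, D. Jarossay, \emph{$p$-adic multiple zeta values and binomial multiple harmonic sums}, arXiv:2511.23255.

\bibitem[J1]{J1} D. Jarossay, \emph{A bound on the norm of overconvergent $p$-adic multiple polylogarithms}, J. Number Theory 205 (2019); arXiv:1503.08756.

\bibitem[J2]{J2} D. Jarossay, \emph{Pro-unipotent harmonic actions and a computation of $p$-adic cyclotomic multiple zeta values}, arXiv:1501.04893.

\bibitem[M]{M} N. Markarian, \emph{Harmonic sums and the Galois group of the Mellin--KZ difference equation}, arXiv:2609.15463.

\bibitem[S]{S} S. Seki, \emph{On Zhao's conjectural basis for finite multiple zeta values}, arXiv:2611.18536.

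\bibitem[U1]{U1} S. \"Unver, \emph{$p$-adic multi-zeta values}, J. Number Theory 108 (2004), 111--156.

\bibitem[U2]{U2} S. \"Unver, \emph{Cyclotomic $p$-adic multi-zeta values}, arXiv:1701.05729.

\bibitem[W]{W} L. C. Washington, \emph{$p$-adic $L$-functions and sums of powers}, J. Number Theory 69 (1998), 50--61.

\end{thebibliography}

\end{document}
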